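\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\N{\mathbb{N}}
\def\E{\mathbb{E}}
\def\cF{\mathcal{F}}
\def\cC{\mathcal{C}}
\newcommand{\ud}{\,\mathrm{d}}
\providecommand{\abs}[1]{\lvert#1\rvert}
\providecommand{\norm}[1]{\lVert#1\rVert}

\title[Large subsets avoiding a partition regular system]{On the largest subset of a set of integers avoiding solutions to a partition regular system}
\author{Claude}
\date{Autonomous unpublished manuscript}

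\begin{document}

\begin{abstract}
Given a finite family $\cF$ of homogeneous linear systems, let $\kappa_\cF(n)$ be the largest number such that any $n$ non-zero integers include $\kappa_\cF(n)n$ among which no system in $\cF$ has a solution. A random dilation argument of Erd\H{o}s bounds $\kappa_\cF(n)$ from below by the maximal density of a solution-free subset of $\Z_p$, for $p$ a large prime. We prove that this bound is asymptotically sharp whenever the systems are partition regular, even if only solutions with distinct entries are forbidden. For single equations, $\kappa_\cF(n)$ therefore converges to the supremum of the measures of solution-free subsets of $\R/\Z$. This extends the theorem of Eberhard, Green and Manners on $x+y=z$ to all partition regular systems, and settles the cases of the restricted $(k,\ell)$-sum-free problem left open by Jing and Wu.
\end{abstract}

\maketitle

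\section{Introduction}

Erd\H{o}s \cite{Erd} showed in 1965 that every set of $n$ non-zero integers has a sum-free subset of size at least $n/3$. His proof multiplies the set by a random element of $\T=\R/\Z$ and keeps the elements that land in the sum-free interval $(1/3,2/3)$. The same can be done for any system of homogeneous linear equations, using a solution-free subset either of $\T$ or, as in the work of Alon and Kleitman \cite{AK}, of the group $\Z_p$ of residues modulo a large prime.

One would like to know when this argument gives the best constant. For sum-free sets it does, by a theorem of Eberhard, Green and Manners \cite{EGM}. Eberhard \cite{Eb} then treated $x_1+\cdots+x_k=y$, alone or simultaneously with all shorter equations of this form, and Jing and Wu \cite{JW} treated $x_1+\cdots+x_k=y_1+\cdots+y_\ell$. The proofs rest on structural results particular to these equations, about sets of doubling less than $4$ in \cite{EGM} and of the type introduced by {\L}uczak and Schoen \cite{LS} in \cite{Eb,JW}. Later work has concentrated on the second-order term; see \cite{Bed,HZ,Zh}. As far as we know, the sharpness of the constant has remained open for an equation as simple as $x-y=2z$, and for systems such as the projective cubes considered in \cite[\S 9]{JW}. We shall prove it for every partition regular system. The statement needs some notation.

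\begin{defn}
A \emph{system} is an integer matrix $M$, say with $t$ columns. A subset $A$ of an abelian group is \emph{$M$-free} if no $x\in A^t$ satisfies $Mx=0$, and \emph{weakly $M$-free} if no $x\in A^t$ with pairwise distinct entries does. For a family $\cF$ of systems, $A$ is \emph{(weakly) $\cF$-free} if it is (weakly) $M$-free for all $M\in\cF$.
\end{defn}

For a finite non-empty subset $X$ of an abelian group, we write $d_\cF(X)$ for the maximum of $|A|/|X|$ over $\cF$-free sets $A\subset X$, and $d^*_\cF(X)$ for the maximum over weakly $\cF$-free sets. The quantities of interest are
\[ \kappa_\cF(n)=\min_{X}d_\cF(X),\qquad \kappa^*_\cF(n)=\min_X d^*_\cF(X), \]
where $X$ ranges over the $n$-element subsets of $\Z\setminus\{0\}$.

\begin{defn}
A system $M$ is \emph{partition regular} if every finite colouring of $\N=\{1,2,\ldots\}$ has a monochromatic solution to $Mx=0$. We call $M$ a \emph{Rado system} if in addition it has a rational solution with pairwise distinct entries.
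\end{defn}

The additional condition is only a normalization. If two unknowns agree in every rational solution then we can identify them, without changing the $M$-free subsets of $\Z$, or those of $\Z_p$ for large $p$.

Following Eberhard \cite{Eb}, we take our extremal examples from \emph{F{\o}lner sequences}, by which we mean sequences of finite non-empty sets $\Phi_m\subset\N$ such that $|\Phi_m\,\triangle\, (a\cdot\Phi_m)|/|\Phi_m|\to0$ for every $a\in\N$. An example is $\Phi_m=\{p_1^{e_1}\cdots p_m^{e_m}:0\le e_i<m\}$, where $p_i$ is the $i$th prime. Our main result is the following.

\begin{theorem}\label{main}
Let $\cF$ be a finite family of Rado systems and let $(\Phi_m)$ be a F{\o}lner sequence. Then the following limits exist and are equal, with $p$ running over the primes:
\[ \lim_{n\to\infty}\kappa_\cF(n)=\lim_{n\to\infty}\kappa^*_\cF(n)=\lim_{m\to\infty}d_\cF(\Phi_m)=\lim_{m\to\infty}d^*_\cF(\Phi_m)=\lim_{p\to\infty}d_\cF(\Z_p). \]
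This remains true if $\kappa_\cF$ and $\kappa_\cF^*$ are defined using sets of positive integers only.
\end{theorem}

We denote the common value by $d_\cF$. The existence of the last limit is a theorem of Candela and Sisask \cite[Theorem 1.5]{CS2}, although our proof does not assume it. For single equations they had earlier identified this limit with the supremum $d_\cF(\T)$ of the measures of measurable $\cF$-free subsets of $\T$ \cite[Theorem 1.3]{CS1}. In that case, then, the original argument of Erd\H{o}s is already optimal.

\begin{corollary}\label{circle}
Let $\cF$ be a finite family of equations, each having at least three variables and non-zero integer coefficients, some non-empty subset of which sums to $0$. Then $\kappa_\cF(n)$ and $\kappa_\cF^*(n)$ tend to $d_\cF(\T)$. If one of the equations has $t$ variables, this limit is at most $1/t$.
\end{corollary}

A set is \emph{restricted $(k,\ell)$-sum-free} if no sum of $k$ distinct elements of it equals a sum of $\ell$ distinct elements of it. The next result was known for $(k,\ell)=(2,1)$ by \cite{EGM} and for $k\le2\ell+1$ by \cite[Theorem 1.2]{JW}, where the range $k>2\ell+1$ was left open.

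\begin{corollary}\label{restricted}
Let $k>\ell\ge1$. The minimum, over sets of $n$ positive integers, of the size of the largest restricted $(k,\ell)$-sum-free subset is $\big(\frac1{k+\ell}+o(1)\big)n$.
\end{corollary}

Theorem \ref{main} also gives the exact multiplicative density beyond which a set of integers must contain a solution.

\begin{corollary}\label{density}
With $\cF$ and $(\Phi_m)$ as in Theorem \ref{main}, every weakly $\cF$-free set $A\subset\N$ satisfies $\limsup_m|A\cap\Phi_m|/|\Phi_m|\le d_\cF$. Equality holds for some $\cF$-free set $A$.
\end{corollary}

Partition regularity cannot be omitted from these results.

\begin{proposition}\label{failure}
Let $M$ be the equation $x+y=5z$. Then $d_M(X)>0.36$ for every finite non-empty set $X\subset\N$, whereas $\limsup_p d_M(\Z_p)\le1/3$.
\end{proposition}

The proof of Theorem \ref{main} uses the scheme of Candela and Sisask \cite{CS1}, which builds on work of Croot \cite{Cro}. In that scheme one regularizes a solution-free set, transfers the resulting function to another group while preserving its mean and its solution measures, and applies a removal lemma there. We do not need to know anything about the extremal sets in the target group, which is why arbitrary systems can be handled. The difficulty is that we start in $\Z$, where solution-free sets such as the odd numbers have no counterpart modulo $p$. Regularization therefore produces a whole family of functions, one for each location and residue class, and it is not clear that any one of them has few solutions. The main new step is to find one that does, using Rado's columns condition. For this we look at integers that are increasingly small and increasingly divisible, an idea that comes from the weight function of \cite{EGM}.

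The paper is organized as follows. Section \ref{sec:S} defines solution measures on graded nilpotent groups and proves a counting lemma. Section \ref{sec:transfer} transfers functions from these groups to $\Z_p$ and turns them into solution-free sets. Section \ref{sec:models} carries out the regularization, and Section \ref{sec:scales} contains the step just described. The results stated above are deduced in Section \ref{sec:proofs}.

\section{Properties of $S_M$}\label{sec:S}

A general system is not controlled by Fourier analysis, so we need nilpotent groups in place of the circle. We use graded ones, since they carry an analogue of multiplication by $n$. The material in this section is a variant of the counting lemma of Green and Tao \cite{GTreg}. Working in the Lie algebra, so as to cover all systems, follows Altman \cite{Alt}.

We write $[x]=\{1,\ldots,\lfloor x\rfloor\}$, use $\E$ for averages, and let $\norm{\theta}_\T$ be the distance from $\theta\in\R$ to $\Z$.

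\begin{defn}
A \emph{graded group} is a finite-dimensional real Lie algebra $G=G^{(1)}\oplus\cdots\oplus G^{(s)}$ with $[G^{(i)},G^{(j)}]\subset G^{(i+j)}$, where $G^{(j)}=0$ for $j>s$, equipped with a basis of homogeneous elements that has rational structure constants. We make $G$ a group by the Baker--Campbell--Hausdorff formula, and write the group law as juxtaposition. For $\lambda\in\R$, the \emph{dilation} $\sigma_\lambda$ is the endomorphism
\[ \sigma_\lambda x=\sum_j\lambda^jx^{(j)}, \]
where $x^{(j)}$ is the component of $x$ in $G^{(j)}$.
\end{defn}

Rationality of elements, subspaces and linear maps always refers to the given basis, whose $\Z$-span we denote by $\Lambda$. A \emph{morphism} is a rational Lie algebra homomorphism respecting the gradings. A \emph{graded subgroup} is a rational subalgebra that is the sum of its homogeneous parts. Graded subgroups and finite products of graded groups are again graded groups.

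A \emph{lattice} is a discrete cocompact subgroup consisting of rational elements. We recall from \cite[Chapter 5]{CG} that $m\Lambda$ is a lattice for all sufficiently divisible $m$, and that every lattice contains one of this form. Let $\cC(G)$ be the algebra of continuous functions $F:G\to\R$ that are right-invariant under some lattice $\Gamma$. We write $\int_GF$ for the integral of $F$ against the invariant probability measure on $G/\Gamma$; this does not depend on $\Gamma$. Membership of $\cC$ is preserved by left translations, by right translations by rational elements, and by composition with rational Lie algebra homomorphisms.

For a subspace $V\subset\Q^t$, let $V^j\subset\R^t$ be the real span of the coordinatewise products of $j$ elements of $V$. Identifying $G^t$ with $G\otimes\R^t$, we put
\[ G^V=\bigoplus_j G^{(j)}\otimes V^j. \]
We have $[x\otimes u,x'\otimes u']=[x,x']\otimes uu'$, and the products of elements of $V^i$ and $V^j$ span $V^{i+j}$. Hence $G^V$ is a graded subgroup of $G^t$, and
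\begin{equation}\label{commutator}
[G^V,G^V]=\bigoplus_j\big([G,G]\cap G^{(j)}\big)\otimes V^j.
\end{equation}
For $n\in V$ and $y\in G$, the point $\sigma_ny:=(\sigma_{n_1}y,\ldots,\sigma_{n_t}y)=\sum_jy^{(j)}\otimes n^j$ lies in $G^V$.

\begin{defn}
Let $M$ be a system with rational solution space $V\subset\Q^t$. The \emph{solution measure} of $F\in\cC(G)$ is
\[ S_M(F)=\int_{G^V}F(x_1)\cdots F(x_t). \]
For $f:\Z_p\to\R$, we let $S_M(f)$ be the average of $f(x_1)\cdots f(x_t)$ over the solutions $x\in\Z_p^t$ to $Mx=0$.
\end{defn}

From now on $\omega$ is a non-principal ultrafilter on $\N$, and $\lim_\omega$ denotes the limit as $N\to\infty$ along $\omega$. A statement holds for \emph{most} $N$ if it holds on a member of $\omega$. Sequences indexed by $N$ need only be defined for most $N$. Groups, lattices and members of $\cC(G)$ do not depend on $N$ unless we say so.

\begin{defn}
A \emph{character of degree $j$} on $G$ is a rational linear map $\xi:G\to\R$ that vanishes on $[G,G]$ and on each $G^{(i)}$ with $i\ne j$. A sequence $y=(y_N)$ in $G$ is \emph{irrational} if $\lim_\omega N^j\norm{\xi(y_N)}_\T=\infty$ for every $j$ and every non-zero character $\xi$ of degree $j$.
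\end{defn}

Note that characters are group homomorphisms. We shall use the equidistribution theorem of Green and Tao in the following form.

\begin{theorem}\label{equi}
Let $G$ be a graded group, $F\in\cC(G)$, $D\in\N$ and $\eta>0$. There are a constant $C$ and a finite set $\Xi$ of non-zero rational linear maps $G\to\R$ vanishing on $[G,G]$, with the following property. Suppose that the component $g^{(j)}$ of $g:\Z^D\to G$ is a polynomial of degree at most $j$ for each $j$, and that
\[ \Big|\E_{w\in[L]^D}F(g(w))-\int_GF\Big|>\eta. \]
Then for some $\xi\in\Xi$ the coefficients of $\xi(g(w))=\sum_{\mathbf i}\beta_{\mathbf i}\binom w{\mathbf i}$ satisfy $\norm{\beta_{\mathbf i}}_\T\le CL^{-|\mathbf i|}$ for all multi-indices $\mathbf i\neq0$.
\end{theorem}

This is the equal-sides case of \cite[Theorem 8.6]{GTorb} (see the erratum), applied to a Lipschitz approximation of $F$ and to the filtration by the groups $\bigoplus_{j\ge l}G^{(j)}$. To see that $g$ is a polynomial sequence for this filtration, let $\mathcal P_l$ be the set of maps whose $j$th component has degree at most $j-l$ for all $j$, and so vanishes for $j<l$. The Baker--Campbell--Hausdorff formula shows that $w\mapsto g(w+h)g(w)^{-1}$ lies in $\mathcal P_{l+1}$ whenever $g\in\mathcal P_l$.

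\begin{proposition}\label{counting}
Let $y$ be irrational in $G$, let $\Psi:\Z^D\to\Z^t$ be a linear map whose image spans $V$, and let $c>0$. Then
\[ \lim_\omega\ \sup_{b\in V\cap\Z^t}\Big|\E_{w\in[cN]^D}F\big(\sigma_{b+\Psi(w)}y_N\big)-\int_{G^V}F\Big|=0 \]
for every $F\in\cC(G^V)$. The convergence is uniform for $F$ in any subset of $\cC(G^V)$ that is compact in the supremum norm.
\end{proposition}

\begin{proof}
The second claim follows from the first by taking a finite net. Suppose that the first fails. Then for most $N$ we can apply Theorem \ref{equi}, with a fixed $\eta$, to a map
\[ g(w)=\sum_jy_N^{(j)}\otimes(b_N+\Psi(w))^j\in G^V. \]
As $\Xi$ is finite, we obtain the same $\xi$ for most $N$. Let $j$ be the largest index such that $\xi$ is non-zero on $G^{(j)}\otimes V^j$. By polarization the vectors $\Psi(w)^j$ span $V^j$, so there is $w_0\in\Z^D$ for which
\[ \chi(x)=j!\,\xi\big(x^{(j)}\otimes\Psi(w_0)^j\big) \]
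is not identically zero on $G$. By \eqref{commutator}, $\chi$ is a character of degree $j$.

The polynomial $\xi(g(w))$ has degree at most $j$, and its homogeneous part of degree $j$ is
\[ \xi\big(y_N^{(j)}\otimes\Psi(w)^j\big)=\sum_{|\mathbf i|=j}\beta_{\mathbf i}\,w^{\mathbf i}/\mathbf i!. \]
Setting $w=w_0$, we see that $\chi(y_N)$ is a fixed integer combination of the $\beta_{\mathbf i}$ with $|\mathbf i|=j$. Thus $\norm{\chi(y_N)}_\T=O(N^{-j})$ for most $N$, contradicting irrationality.
\end{proof}

When $t=1$ and $V=\Q$ we have $G^V=G$, so the proposition also computes means.

\section{Transference}\label{sec:transfer}

The aim of this section is to turn a function on a graded group with small solution measures into a solution-free subset of $\Z_p$.

\begin{proposition}\label{transfer}
Let $\cF$ be a finite family of systems and let $\epsilon>0$. There is $\delta>0$ such that the following holds for every graded group $G$. If $F\in\cC(G)$ takes values in $[0,1]$ and $S_M(F)<\delta$ for all $M\in\cF$, then
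\[ \liminf_{p\to\infty}d_\cF(\Z_p)\ge\int_GF-\epsilon. \]
\end{proposition}

For this we need orbits that are both periodic and irrational. Such orbits were constructed for filtered groups in \cite{CS2}. In a graded group they can be obtained by solving a differential equation.

\begin{lemma}\label{periodic}
Let $\Gamma$ be a lattice in $G$. There is a sequence $(y_N)_{N\in\N}$, irrational for every choice of $\omega$, such that $(\sigma_{n+N}y_N)\Gamma=(\sigma_ny_N)\Gamma$ for all $n\in\Z$.
\end{lemma}

\begin{proof}
Given $B(u)=\sum_{l=0}^{s-1}B_lu^l$ with $B_l\in G$, let $E_B:\R\to G$ be the unique curve that starts at the identity and has left logarithmic derivative $B$. In our coordinates $E=E_B$ satisfies
\[ E'=\frac{\operatorname{ad}E}{1-e^{-\operatorname{ad}E}}B=B+\tfrac12[E,B]+\tfrac1{12}[E,[E,B]]+\cdots. \]
The $j$th component of the right side involves only the components of $E$ of degree less than $j$, so the equation is solved by successive integrations. Hence $E_B(1)$ is a polynomial in $B_0,\ldots,B_{s-1}$ with rational coefficients and no constant term. We can therefore fix $m\in\N$ such that $E_B(1)\in\Gamma$ whenever every $B_l$ lies in $m\Lambda$.

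Let $X_1,\ldots,X_d$ be the basis of $G$, where we may assume $d\ge1$. Put
\[ b=\lfloor N^{1/(2d)}\rfloor,\qquad W=m\sum_{i=1}^db^iX_i,\qquad B(u)=\frac1N\sum_ju^{j-1}W^{(j)}, \]
and let $E=E_B$ and $y_N=E(1)$. The curves $u\mapsto E(\lambda u)$ and $u\mapsto\sigma_\lambda E(u)$ both have logarithmic derivative $\lambda B(\lambda u)=\sigma_\lambda B(u)$, so they coincide. In particular $\sigma_ny_N=E(n)$. The curve $u\mapsto E(n)^{-1}E(n+Nu)$ has logarithmic derivative $\sum_j(n+Nu)^{j-1}W^{(j)}$, whose coefficients lie in $m\Lambda$. Its value at $u=1$ is thus in $\Gamma$, which proves periodicity.

Finally, if $\xi$ is a non-zero character of degree $j$, then
\[ \xi(y_N)=\int_0^1\xi(B(u))\ud u=\frac{\xi(W)}{jN}. \]
Here $\xi(W)$ is a fixed non-constant polynomial in $b$ of degree at most $d$, so $|\xi(W)|$ tends to infinity and is $O(N^{1/2})$. For large $N$ it follows that $N^j\norm{\xi(y_N)}_\T\ge|\xi(W)|/j\to\infty$.
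\end{proof}

The other ingredient is the removal lemma of Kr\'al', Serra and Vena \cite{KSV} and Shapira \cite{Sha}.

\begin{theorem}\label{removal}
For every system $M$ and $\epsilon>0$ there is $\delta>0$ such that, for all large primes $p$, any set $A\subset\Z_p$ with $S_M(1_A)<\delta$ can be made $M$-free by deleting at most $\epsilon p$ elements.
\end{theorem}

\begin{proof}[Proof of Proposition \ref{transfer}]
We may assume $\epsilon<1$. Let $\delta'$ be valid in Theorem \ref{removal} for every $M\in\cF$, with parameter $\epsilon/(2|\cF|)$. Put $\delta=(\epsilon/2)^{t}\delta'$, where $t$ is the largest number of unknowns in a member of $\cF$.

Given $F$, apply Lemma \ref{periodic} to a lattice under which $F$ is invariant. Then $f_p(n)=F(\sigma_ny_p)$ is a well-defined function on $\Z_p$. For $M\in\cF$, let $\Psi$ be an isomorphism from $\Z^D$ onto the group of integer solutions to $Mx=0$. For large $p$ it induces a bijection from $[p]^D$ to the set of solutions in $\Z_p$. Proposition \ref{counting} now shows that
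\[ \E f_p\to\int_GF\qquad\text{and}\qquad S_M(f_p)\to S_M(F) \]
along every non-principal ultrafilter containing the set of primes, and hence in the ordinary sense.

The set $A=\{n\in\Z_p:f_p(n)\ge\epsilon/2\}$ has density at least $\E f_p-\epsilon/2$. For large $p$ it satisfies $S_M(1_A)\le(2/\epsilon)^tS_M(f_p)<\delta'$ for all $M\in\cF$. Deleting at most $\epsilon p/2$ elements therefore leaves an $\cF$-free set, of density at least $\E f_p-\epsilon$.
\end{proof}

\section{From sets of integers to local models}\label{sec:models}

This section gives a version of the arithmetic regularity lemma of Green and Tao \cite{GTreg}. We shall have to apply it several times with increasing accuracy, and the feature we need is that each application leaves the earlier ones intact.

Let $I_N=\{-N,\ldots,N\}$. For $f:I_N\to\R$, the Gowers norm $\norm f_{U^{s+1}(I_N)}$ is the $2^{s+1}$th root of the average of $\prod_{\nu\in\{0,1\}^{s+1}}f(x+\nu\cdot h)$ over those $(x,h)\in\Z\times\Z^{s+1}$ for which all the arguments lie in $I_N$. We use two results about these norms. The first is the generalized von Neumann theorem; see \cite[Lemmas 1.6 and 4.4, Proposition 7.1]{GTlin}.

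\begin{theorem}\label{vonNeumann}
Let $\psi_1,\ldots,\psi_t:\Z^D\to\Z$ be non-zero, pairwise non-proportional linear forms, let $s\ge t$, and let $c,\epsilon>0$. There is $\eta>0$ such that the following holds for all large $N$. If $f_1,\ldots,f_t:I_N\to[-1,1]$ satisfy $\min_i\norm{f_i}_{U^{s+1}(I_N)}\le\eta$, and $b\in\Z^t$ satisfies $b_i+\psi_i([cN]^D)\subset I_N$ for all $i$, then
\[ \Big|\E_{w\in[cN]^D}\prod_if_i(b_i+\psi_i(w))\Big|\le\epsilon. \]
\end{theorem}

The second is the inverse theorem of Green, Tao and Ziegler \cite{GTZ}.

\begin{theorem}\label{inverse}
For $s\ge1$ and $\eta>0$ there are constants $c,C>0$ and a finite list of $s$-step nilmanifolds $K/\Gamma$, with $K$ connected and simply connected and with fixed Riemannian metrics, such that the following holds. If $f:I_N\to[-1,1]$ and $\norm f_{U^{s+1}(I_N)}\ge\eta$, then
\[ \E_{n\in I_N}f(n)F(g^nx)\ge c \]
for some $K/\Gamma$ on the list, some $g\in K$ and $x\in K/\Gamma$, and some $C$-Lipschitz function $F:K/\Gamma\to[-1,1]$.
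\end{theorem}

We now consider uniformly bounded sequences $f=(f_N)$ of functions $f_N:I_N\to\R$, usually omitting the index $N$. For these we put
\[ \langle f,f'\rangle=\lim_\omega\E_{n\in I_N}f(n)f'(n),\qquad\norm f_2=\langle f,f\rangle^{1/2},\qquad\norm f_{U^{s+1}}=\lim_\omega\norm{f_N}_{U^{s+1}(I_N)}. \]

\begin{defn}
A \emph{nilsequence} is a sequence of the form $h_N(n)=F(\sigma_nz_N)$, where $G$ is a graded group, $F\in\cC(G)$ and $z_N\in G$.
\end{defn}

By taking products of groups, we see that a continuous function of finitely many nilsequences is a nilsequence.

\begin{lemma}\label{regularity}
Let $f$ take values in $[0,1]$ and let $s\ge1$. There are nilsequences $h_1,h_2,\ldots$ with values in $[0,1]$ that form a Cauchy sequence for $\norm\cdot_2$ and satisfy $\norm{f-h_m}_{U^{s+1}}\to0$ as $m\to\infty$.
\end{lemma}

\begin{proof}
We first claim that if $|f'|\le1$ and $\norm{f'}_{U^{s+1}}>\eta$, then $\langle f',\phi\rangle\ge c$ for some nilsequence $\phi$ with $|\phi|\le1$, where $c=c(s,\eta)$ is as in Theorem \ref{inverse}. That theorem provides $F_N$, $g_N$ and $x_N$ for most $N$, on a nilmanifold $K/\Gamma$ which we may take to be independent of $N$. Write $x_N=a_N\Gamma$, with $a_N$ in a fixed compact set. Replacing $g_N$ by $a_N^{-1}g_Na_N$ and $F_N$ by $F_N(a_N\,\cdot)$, we may assume that $x_N=\Gamma$. The functions $F_N$ are still equicontinuous, so they converge uniformly along $\omega$ to some $F$. Then $\phi_N(n)=F(g_N^n\Gamma)$ satisfies $\langle f',\phi\rangle\ge c$.

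To see that $\phi$ is a nilsequence in our sense, let $\mathfrak k=\mathfrak k_1\supset\mathfrak k_2\supset\cdots$ be the lower central series of the Lie algebra of $K$, with the rational structure determined by $\Gamma$. The external direct sum $G=\mathfrak k_1\oplus\cdots\oplus\mathfrak k_s$ is a graded group under the brackets $\mathfrak k_i\times\mathfrak k_j\to\mathfrak k_{i+j}$, and adding up the components is a rational Lie algebra homomorphism $\pi:G\to\mathfrak k$. If $z_N$ is the element $\log g_N$ of the first summand, then $g_N^n=\exp\pi(\sigma_nz_N)$. This proves the claim.

Now choose $h_m$ so that $\norm{f-h_m}_2$ tends to its infimum over the convex set of nilsequences with values in $[0,1]$. By the parallelogram law, $(h_m)$ is Cauchy. Suppose that $\norm{f-h_m}_{U^{s+1}}>\eta$, take $\phi$ as in the claim for $f'=f-h_m$, and let $h'$ be the truncation of $h_m+c\phi$ to $[0,1]$. Then
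\[ \norm{f-h'}_2^2\le\norm{f-h_m-c\phi}_2^2\le\norm{f-h_m}_2^2-c^2. \]
For each $\eta>0$ this can happen for only finitely many $m$.
\end{proof}

Next we separate the dependence of a nilsequence on size and residue class from its equidistributed part.

\begin{defn}\label{model}
Let $h$ be a nilsequence with values in $[0,1]$, and let $y$ be irrational in $G$. A \emph{model for $h$ on $(G,y)$}, of period $q\in\N$, is a continuous function $H:\R\times\Z/q\Z\times G/\Gamma\to[0,1]$, for some lattice $\Gamma$, such that
\[ \lim_\omega\ \max_{n\in I_N}\big|h(n)-H(n/N,n,\sigma_ny_N)\big|=0. \]
For $v\in I_N$ we call $H^v=H(v/N,v,\cdot)\in\cC(G)$ the \emph{local model at $v$}.
\end{defn}

The local models depend on $N$, but they all lie in a fixed compact subset of $\cC(G)$. We say that $(G,y)$ \emph{extends} $(G_0,y_0)$ if there is a morphism $\pi:G\to G_0$ with $\pi(y_N)=y_{0,N}$ for most $N$. In that case a model on $(G_0,y_0)$ lifts through $\pi$ to a model on $(G,y)$, with the same period and the same modulus of continuity in the first variable. The following is a relative form of the factorization theorem of \cite{GTorb}.

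\begin{proposition}\label{factor}
Let $y_0$ be irrational in $G_0$, and let $h$ be a nilsequence with values in $[0,1]$. Then $h$ has a model on some extension $(G,y)$ of $(G_0,y_0)$, with $y$ irrational.
\end{proposition}

\begin{proof}
Write $h_N(n)=F(\sigma_nz_N)$, with $z_N$ in a graded group $K$ and $F:K/\Gamma\to[0,1]$. Let $\pi,\pi'$ be the two projections of $G_0\times K$. Consider the graded subgroups $G\subset G_0\times K$ with $\pi(G)=G_0$ for which we can write, for most $N$,
\begin{equation}\label{factorization}
(y_{0,N},z_N)=\varepsilon_N\,y_N\,\gamma_N,\qquad y_N\in G,\quad\varepsilon_N,\gamma_N\in\{0\}\times K,
\end{equation}
with $\sigma_N\varepsilon_N$ bounded and $\gamma_N$ rational with bounded denominators. The whole product is such a subgroup. Choose one of least dimension, and note that $\pi(y_N)=y_{0,N}$.

We claim that $y$ is irrational in $G$. If not, there is a non-zero character $\xi$ of $G$, of degree $j$ say, such that $\xi(y_N)=a_N+\beta_N$ with $a_N\in\Z$ and $\beta_N=O(N^{-j})$ for most $N$. If $\xi$ vanished on $G\cap\ker\pi$, it would descend to a non-zero character of degree $j$ on $G_0$, contradicting the irrationality of $y_0$. So there is a rational element $Z\in G^{(j)}\cap\ker\pi$ with $\xi(Z)=1$. The graded subgroup $G'=\ker\xi$ satisfies $\pi(G')=G_0$ and contains the product
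\[ y_N'=(-\beta_NZ)\,y_N\,(-a_NZ). \]
Thus \eqref{factorization} holds for $G'$, with factors $\varepsilon_N(\beta_NZ)$, $y_N'$ and $(a_NZ)\gamma_N$. This contradicts minimality, and the claim follows.

Regarding $\varepsilon_N$ and $\gamma_N$ as elements of $K$, we now have
\[ h_N(n)=F\big((\sigma_n\varepsilon_N)\,\pi'(\sigma_ny_N)\,(\sigma_n\gamma_N)\big). \]
Let $\varepsilon=\lim_\omega\sigma_N\varepsilon_N$. As $\sigma_n=\sigma_{n/N}\sigma_N$ and $K/\Gamma$ is compact, replacing $\sigma_n\varepsilon_N$ by $\sigma_{n/N}\varepsilon$ causes an error that tends to $0$ along $\omega$, uniformly for $n\in I_N$.

Let $\Lambda$ be the $\Z$-span of the basis of $K$, and fix $a\in\N$ such that $\gamma_N\in a^{-1}\Lambda$ for most $N$. The group element $x^{-1}(x+W)$ is a rational polynomial in $(x,W)$ that vanishes when $W=0$. Hence there is $m\in\N$ such that $(x+W)\Gamma=x\Gamma$ for all $x\in a^{-1}\Lambda$ and $W\in m\Lambda$. For most $N$ the element $\gamma_N$ is congruent modulo $m\Lambda$ to a fixed $\gamma\in a^{-1}\Lambda$. Then $(\sigma_n\gamma_N)\Gamma=(\sigma_n\gamma)\Gamma$, and this coset depends only on $n$ modulo $q=am$. The function
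\[ H(\theta,n,x)=F\big((\sigma_\theta\varepsilon)\,\pi'(x)\,(\sigma_n\gamma)\big) \]
is right-invariant in $x$ under a lattice depending only on $n$ modulo $q$. Passing to a common sublattice, we obtain the required model.
\end{proof}

We shall measure densities on the progressions
\[ P_k=\{n\in\N:n\le N/k,\ k!\mid n\}=k!\cdot\big[N/(k\cdot k!)\big]. \]
As $k$ grows, their elements become both smaller and more divisible.

\begin{lemma}\label{mean}
If $H$ is a model for $h$ on $(G,y)$, then for every $k$ we have
\[ \lim_\omega\E_{v\in P_k}h(v)=\lim_\omega\E_{v\in P_k}\int_GH^v. \]
\end{lemma}

\begin{proof}
Let $Q=q\cdot k!$, where $q$ is the period, and let $c>0$ be small. Translating $P_k$ by $Qw$ with $w\in[cN]$ changes the average of $H(n/N,n,\sigma_ny_N)$ over this set by $O_{k,q}(c)$. Also, $H((v+Qw)/N,v+Qw,\cdot)$ differs from $H^v$ by an amount that tends to $0$ uniformly as $c\to0$. Up to an error that vanishes with $c$, the left side is therefore
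\[ \lim_\omega\E_{v\in P_k}\E_{w\in[cN]}H^v(\sigma_{v+Qw}y_N). \]
By Proposition \ref{counting} with $t=1$, this equals the right side.
\end{proof}

\section{From local models to a single function}\label{sec:scales}

A solution to $Mx=0$ usually has its entries in different locations and residue classes. The absence of solutions in a set therefore constrains combinations of different local models, whereas Proposition \ref{transfer} requires a single function. In this section we use partition regularity to bridge this gap.

\begin{proposition}\label{key}
Let $\cF$ be a finite family of Rado systems, let $A_N\subset[N]$ be weakly $\cF$-free for most $N$, and put
\[ \alpha_k=\lim_\omega\frac{|A_N\cap P_k|}{|P_k|},\qquad\alpha=\limsup_{k\to\infty}\alpha_k. \]
For any $\epsilon,\delta>0$ there are a graded group $G$ and a function $F\in\cC(G)$, with values in $[0,1]$, such that $\int_GF>\alpha-\epsilon$ and $S_M(F)<\delta$ for all $M\in\cF$.
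\end{proposition}

Rado's theorem \cite{Rado} states that $M$ is partition regular if and only if it satisfies the \emph{columns condition}: the columns can be partitioned into non-empty blocks $T_1,\ldots,T_r$ so that the sum of the columns in each block is a rational combination of the columns in earlier blocks (and so is $0$ for the first block). We use it in the following form.

\begin{lemma}\label{columns}
Let $M$ be a Rado system with solution space $V\subset\Q^t$. There are a partition $[t]=T_1\cup\cdots\cup T_r$ into non-empty sets and vectors $e_1,\ldots,e_r\in V$ such that $e_{l,i}=1$ for $i\in T_l$, and $e_{l,i}=0$ for $i\in T_{l+1}\cup\cdots\cup T_r$. Moreover, the $t$ coordinate functions on $V$ are non-zero and pairwise non-proportional.
\end{lemma}

\begin{proof}
The first statement is a rewording of the columns condition, and it shows that no coordinate vanishes on $V$. Suppose that $x_i=\lambda x_{i'}$ on $V$, where $i\ne i'$, $i\in T_l$ and $i'\in T_{l'}$. By symmetry we may assume $l\le l'$. Evaluating at $e_l$ gives $l=l'$ and $\lambda=1$. But then no solution has distinct entries.
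\end{proof}

The idea of the proof of Proposition \ref{key} is as follows. If $v_1,\ldots,v_r$ are successively much smaller and much more divisible, then the entries of the solution $\sum_lv_le_l$ in block $T_l$ all see the local model at $v_l$. So there are few configurations whose $l$th block lies in this model for every $l$. In particular, few configurations lie entirely in $r$ models from different scales at once. Given enough scales, this forces a typical model to contain few configurations.

\begin{proof}[Proof of Proposition \ref{key}]
We may assume that $\alpha\ge\epsilon$, as otherwise $F=0$ will do. Let $s$ be the largest number of unknowns in a member of $\cF$. For each $M\in\cF$, fix the data of Lemma \ref{columns} and an isomorphism $\Psi=(\psi_1,\ldots,\psi_t):\Z^D\to V\cap\Z^t$. Choose $C\in\N$ such that, for every $M\in\cF$, the vectors $Ce_l$ are integral and
\[ \sum_l|e_{l,i}|+\norm{\psi_i}_1\le C\qquad\text{for all }i, \]
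where $\norm{\psi_i}_1$ is the sum of the absolute values of the coefficients of $\psi_i$. Let $J\ge3s^2$ be a large integer, to be specified at the end, and put $\tau=1/J$. Let $f=(1_{A_N})$, and let $h_1,h_2,\ldots$ be given by Lemma \ref{regularity}. We write $\rho_k=\lim_\omega|P_k|/|I_N|$, which is positive.

\medskip
\emph{Step 1: choose the scales.} We choose integers $C\le k_1<\cdots<k_{J+1}$ and, for $a\in[J]$, a member $g_a$ of the sequence $(h_m)$ together with a model $H_a$ for $g_a$, of period $q_a$, such that the following hold for all $a\in[J]$:
\begin{enumerate}[(i)]
\item $\lim_\omega\E_{v\in P_{k_a}}g_a(v)\ge\alpha-2\tau$;
\item $\norm{h_m-g_a}_2\le\tau\rho_{k_a}$ for all large $m$;
\item $Cq_a$ divides $k_{a+1}!$, and $|H_a(\theta,n,x)-H_a(\theta',n,x)|\le\tau$ for all $n,x$ whenever $\theta,\theta'\in[-1,1]$ and $|\theta-\theta'|\le C/k_{a+1}$.
\end{enumerate}
The choices are made in the order $k_1,g_1,H_1,k_2,g_2,H_2,\ldots$, and each $k_a$ is taken from the infinite set of $k$ with $\alpha_k\ge\alpha-\tau$. Given $k_a$, any sufficiently late member of $(h_m)$ satisfies (i), by the case $t=1$ of Theorem \ref{vonNeumann}, and satisfies (ii), by the Cauchy property. Proposition \ref{factor} gives a model $H_a$ on an extension $(G_a,y_a)$ of $(G_{a-1},y_{a-1})$, where $G_0$ is the trivial group. Then (iii) holds for all large $k_{a+1}$.

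Lifting the models, which preserves (iii), we may assume that they are all defined on $(G,y)=(G_J,y_J)$. By (i) and Lemma \ref{mean},
\begin{equation}\label{largemean}
\lim_\omega\E_{a\in[J]}\E_{v\in P_{k_a}}\int_GH_a^v\ge\alpha-2\tau.
\end{equation}

\medskip
\emph{Step 2: count solutions across scales.} Fix $M\in\cF$ and indices $a_1<\cdots<a_r$ in $[J]$. We claim that
\begin{equation}\label{mixed}
\lim_\omega\ \E_{v_1\in P_{k_{a_1}}}\cdots\E_{v_r\in P_{k_{a_r}}}\int_{G^V}\prod_{l=1}^r\prod_{i\in T_l}H_{a_l}^{v_l}(x_i)\le2t\tau.
\end{equation}
Choose $v_l\in P_{k_{a_l}}$ for $l\in[r]$ and $w\in P_{k_{J+1}}^D$ uniformly and independently, and consider the random solution
\[ n=\sum_{l=1}^rv_le_l+\Psi(w)\in V. \]
Since $k_1\ge C$, its entries are integers in $I_N$. If $i\in T_l$, then by Lemma \ref{columns}
\begin{equation}\label{offset}
n_i=v_l+u_i,\qquad\text{where}\quad u_i=\sum_{l'>l}v_{l'}e_{l',i}+\psi_i(w).
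\end{equation}
The variable $u_i$ is independent of $v_l$. The $v_{l'}$ with $l'>l$ and the entries of $w$ all lie in $P_{k_{a_l+1}}$, so
\begin{equation}\label{small}
q_{a_l}\mid u_i\qquad\text{and}\qquad|u_i|\le CN/k_{a_l+1}.
\end{equation}
Conditionally on $v_1,\ldots,v_r$, the vector $n$ has the form $b+k_{J+1}!\,\Psi(w')$, where $b\in V\cap\Z^t$ and $w'$ is uniform in $[cN]^D$ for a fixed $c>0$. Theorem \ref{vonNeumann} and Proposition \ref{counting} both apply to such averages, uniformly in $b$.

The forms $\psi_i$ are distinct, so the probability that $n$ has two equal entries tends to $0$. As $A_N$ is weakly $M$-free, it follows that $\lim_\omega\E\prod_if(n_i)=0$. Replacing the factors one at a time and using Theorem \ref{vonNeumann}, we obtain
\[ \lim_{m\to\infty}\lim_\omega\E\prod_{i=1}^th_m(n_i)=0. \]
By \eqref{offset}, an entry $n_i$ with $i\in T_l$ takes any given value with probability at most $1/|P_{k_{a_l}}|$. Hence, by (ii), for all large $m$ we have
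\[ \lim_\omega\E\,|h_m(n_i)-g_{a_l}(n_i)|\le\rho_{k_{a_l}}^{-1}\norm{h_m-g_{a_l}}_2\le\tau. \]
All the functions take values in $[0,1]$, so letting $m\to\infty$ gives
\[ \lim_\omega\E\prod_{l}\prod_{i\in T_l}g_{a_l}(n_i)\le t\tau. \]
By Definition \ref{model}, \eqref{small} and (iii), the number $g_{a_l}(n_i)$ is within $\tau+o(1)$ of $H_{a_l}^{v_l}(\sigma_{n_i}y_N)$, where the term $o(1)$ tends to $0$ uniformly along $\omega$. Therefore
\[ \lim_\omega\E\prod_{l}\prod_{i\in T_l}H_{a_l}^{v_l}(\sigma_{n_i}y_N)\le2t\tau. \]
As $N$ and the $v_l$ vary, the functions $x\mapsto\prod_l\prod_{i\in T_l}H_{a_l}^{v_l}(x_i)$ stay in a fixed compact subset of $\cC(G^V)$. We can thus evaluate the average over $w$ by Proposition \ref{counting}, which yields \eqref{mixed}.

\medskip
\emph{Step 3: pass to a single scale.} For $x\in G^V$, define
\[ \phi_a(x)=\E_{v\in P_{k_a}}\prod_{i=1}^tH_a^v(x_i),\qquad\phi=\E_{a\in[J]}\phi_a. \]
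Discarding from $\phi_{a_l}$ the factors with $i\notin T_l$ can only increase it. So \eqref{mixed} gives $\lim_\omega\int_{G^V}\phi_{a_1}\cdots\phi_{a_r}\le2t\tau$ whenever $a_1<\cdots<a_r$, and hence, by reordering, whenever the $a_l$ are distinct. The proportion of $r$-tuples in $[J]^r$ with a repeated entry is at most $r^2/J$. Since $r\le t\le s$, we deduce that
\[ \lim_\omega\int_{G^V}\phi^r\le r^2/J+2t\tau\le3s^2/J\le1. \]
H\"older's inequality now gives, for every $M\in\cF$,
\begin{equation}\label{smallcount}
\lim_\omega\E_{a\in[J]}\E_{v\in P_{k_a}}S_M(H_a^v)=\lim_\omega\int_{G^V}\phi\le(3s^2/J)^{1/s}.
\end{equation}

Finally, take $J$ so large that $2/J+\delta^{-1}|\cF|(3s^2/J)^{1/s}<\epsilon$. By \eqref{largemean} and \eqref{smallcount}, there are $N$, $a$ and $v$ such that $F=H_a^v$ satisfies
\[ \int_GF-\delta^{-1}\sum_{M\in\cF}S_M(F)>\alpha-\epsilon\ge0. \]
As $\int_GF\le1$, this function has both of the required properties.
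\end{proof}

\section{Proofs of sharpness and its consequences}\label{sec:proofs}

It remains to obtain the sets $A_N$ of Proposition \ref{key} from a F{\o}lner sequence. We adapt an argument of Eberhard \cite[\S 3]{Eb}, which combines random dilation with Fatou's lemma.

\begin{lemma}\label{folner}
Let $(\Phi_m)$ be a F{\o}lner sequence and let $\beta=\limsup_md^*_\cF(\Phi_m)$. There are an infinite set $\mathcal N\subset\N$ and weakly $\cF$-free sets $A_N\subset[N]$, for $N\in\mathcal N$, such that the limits
\[ \alpha_k=\lim_{N\to\infty,\ N\in\mathcal N}\frac{|A_N\cap P_k|}{|P_k|} \]
exist and satisfy $\limsup_k\alpha_k\ge\beta$.
\end{lemma}

\begin{proof}
For $S\subset\Phi_m$ and $n\in\N$, the proportion of $x\in\Phi_m$ with $nx\in S$ is at least $(|S|-|\Phi_m\setminus n\cdot\Phi_m|)/|\Phi_m|$. Given $N$, we can therefore choose $m$ and a weakly $\cF$-free set $S\subset\Phi_m$ for which this proportion is at least $\beta-1/N$ for every $n\in[N]$. For uniformly random $x\in\Phi_m$, the set $A=\{n\in[N]:nx\in S\}$ is weakly $\cF$-free. Let $\mu_N$ be the law of the vector
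\[ \big(|A\cap P_k|/|P_k|\big)_{k\in\N}\in[0,1]^\N, \]
where an entry is taken to be $0$ if $P_k$ is empty.

By compactness, $\mu_N$ converges weakly along a subsequence to a probability measure $\mu$, and $\int z_k\ud\mu(z)\ge\beta$ for every $k$. Fatou's lemma gives $\int\limsup_kz_k\ud\mu(z)\ge\beta$. Hence the support of $\mu$ contains a point $(\alpha_k)$ with $\limsup_k\alpha_k\ge\beta$. Each neighbourhood of this point has positive $\mu_N$-measure for all large $N$ in the subsequence, so we can select values of $N$ and outcomes $A_N$ whose vectors converge to it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We begin with the lower bound of Erd\H{o}s and of Alon and Kleitman. Let $X\subset\Z\setminus\{0\}$ be finite and non-empty, let $p$ be a prime dividing no element of $X$, and let $B\subset\Z_p$ be $\cF$-free. For uniformly random $x\in\Z_p$, the set $\{n\in X:nx\in B\}$ is $\cF$-free and has expected size $|X||B|/p$. Thus
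\begin{equation}\label{lower}
\limsup_{p\to\infty}d_\cF(\Z_p)\le d_\cF(X)\le d^*_\cF(X).
\end{equation}

For the upper bound, apply Lemma \ref{folner} and take $\omega$ to contain $\mathcal N$. Given $\epsilon>0$, let $\delta$ be as in Proposition \ref{transfer}. Proposition \ref{key} provides a function $F$ with mean greater than $\beta-\epsilon$ and with $S_M(F)<\delta$ for all $M\in\cF$. So $\liminf_pd_\cF(\Z_p)\ge\beta-2\epsilon$, and as $\epsilon$ was arbitrary we have
\[ \limsup_{m\to\infty}d^*_\cF(\Phi_m)\le\liminf_{p\to\infty}d_\cF(\Z_p). \]
Together with \eqref{lower}, this shows that the last three limits in the theorem exist and have a common value $d_\cF$, and that $d_\cF\le\kappa_\cF(n)\le\kappa^*_\cF(n)$ for all $n$.

Now fix $m$. For any $n$, we can form a set $X$ of $n$ positive integers from $\lfloor n/|\Phi_m|\rfloor$ disjoint dilates of $\Phi_m$ and fewer than $|\Phi_m|$ further elements. A weakly $\cF$-free subset of $X$ has relative density at most $d^*_\cF(\Phi_m)$ in each dilate, so $d_\cF^*(X)\le d^*_\cF(\Phi_m)+|\Phi_m|/n$. Letting $n\to\infty$ and then $m\to\infty$ completes the proof.
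\end{proof}

For the corollaries we use a standard bound. Let $M$ be an equation with non-zero coefficients $c_1,\ldots,c_t$, let $p$ be a large prime, and let $B\subset\Z_p$ be non-empty and $M$-free. Then $c_1\cdot B+\cdots+c_t\cdot B$ omits $0$, so the Cauchy--Davenport inequality gives $t|B|-(t-1)\le p-1$. Consequently
\begin{equation}\label{CD}
\limsup_{p\to\infty}d_M(\Z_p)\le1/t.
\end{equation}

\begin{proof}[Proof of Corollary \ref{circle}]
Each equation satisfies the columns condition. As it has at least three non-zero coefficients, it forces no two unknowns to be equal, so it is a Rado system. By \cite[Theorem 1.3]{CS1}, $d_\cF(\Z_p)\to d_\cF(\T)$ for any finite family of equations in at least three variables. The result follows from Theorem \ref{main} and \eqref{CD}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{restricted}]
Let $M$ be the equation $x_1+\cdots+x_k=y_1+\cdots+y_\ell$. Every $M$-free set is restricted $(k,\ell)$-sum-free, and every restricted $(k,\ell)$-sum-free set is weakly $M$-free. By Theorem \ref{main} and Corollary \ref{circle}, the minimum in question is $(d_M(\T)+o(1))n$, and $d_M(\T)\le1/(k+\ell)$. The interval $\big(\frac{\ell}{k^2-\ell^2},\frac{k}{k^2-\ell^2}\big)$ has length $1/(k+\ell)$, and it is $M$-free in $\T$ because $\sum x_i-\sum y_j$ takes values in $(0,1)$ on it.
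\end{proof}

\begin{proof}[Proof of Corollary \ref{density}]
The inequality is immediate from $d^*_\cF(\Phi_m)\to d_\cF$. For the example, let $B_p$ be a largest $\cF$-free subset of $\Z_p$, and let $\nu_p$ be the law on $\{0,1\}^\N$ of the set $\{n\in\N:nx\in B_p\}$, with $x$ uniform in $\Z_p$. Let $\nu$ be a weak limit point of these measures. The $\cF$-free sets form a closed subset of $\{0,1\}^\N$, so a set $A$ with law $\nu$ is almost surely $\cF$-free. It contains each $n$ with probability $d_\cF$. By Fatou's lemma, the expectation of $\limsup_m|A\cap\Phi_m|/|\Phi_m|$ is at least $d_\cF$, and some outcome attains this bound.
\end{proof}

The last proof uses a geometric progression of intervals, in the spirit of the constructions of Chung and Goldwasser \cite{ChG}.

\begin{proof}[Proof of Proposition \ref{failure}]
The second claim is \eqref{CD}. For the first, put $\lambda=2/25$ and $B=\bigcup_{j\in\Z}\lambda^j\cdot(2/5,1]\subset\R$. Suppose that $x,y\in B$. After scaling by a power of $\lambda$, the larger of the two lies in $(2/5,1]$. Then $(x+y)/5$ lies in $(\lambda,2/5]$, which is disjoint from $B$. So $B$ is $M$-free. For $\theta$ uniform in $[0,1]$, the $M$-free set $\{n\in X:\lambda^\theta n\in B\}$ contains each element of $X$ with probability $\log(5/2)/\log(25/2)>0.36$.
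\end{proof}

\section{Concluding remarks}

Theorem \ref{main} identifies the constant for arbitrary sets of integers with the constant for $\Z_p$, but it does not evaluate the latter. For example, the system describing the projective cube $\{\sum_{i\in I}x_i:\emptyset\ne I\subset[d]\}$ is a Rado system, so the cube problem for sets of integers is equivalent to the one modulo a large prime. We do not determine the common value for $d\ge3$. Our argument also gives no rate of convergence, since it passes through an ultrafilter.

Partition regularity was used only through Lemma \ref{columns}. Without it, solutions need not link the local models at widely separated scales, and a solution-free set can gain density by varying from one scale to the next, as in Proposition \ref{failure}. It would be interesting to find a group, or a family of constructions, that accounts for the best constant in this case. We do not know the answer even for $x+y=5z$.

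\end{document}
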